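\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}

\newcommand{\qed}{\enspace\vrule height6pt width4pt depth2pt}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{$\qed$\par\bigskip}

\begin{document}

\title{The finite basis problem for left braces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

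\begin{abstract}
The identities of a finite group, and those of a finite ring, follow
from finitely many of them. It is shown that this fails for left
braces, and hence for skew braces. For every prime $p$, a left brace
of order $p^{3p+2}$ is constructed that lies in no finitely based
locally finite variety. Its associated involutive solution of the
Yang-Baxter equation is irretractable and has the same property. In
the opposite direction, the Oates-Powell theorem is proved for all
finite left braces whose associated solution is a multipermutation
solution: such a brace generates a finitely based variety with only
finitely many subvarieties.
\end{abstract}

\section{Introduction}

Drinfeld \cite{Dr} proposed the study of the set-theoretic solutions
of the Yang-Baxter equation, that is, of the maps
$r\colon X\times X\longrightarrow X\times X$ that satisfy
$$r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}.$$
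Etingof, Schedler and Soloviev \cite{ESS} began a systematic
investigation of the involutive non-degenerate solutions, and Rump
\cite{Ru} showed that these are governed by braces. In the form given
in \cite{CJO}, a left brace is an abelian group $(B,+)$ with a second
group operation, written as a product, such that
$$a(b+c)+a=ab+ac\qquad (a,b,c\in B).$$
Jacobson radical rings, with the circle operation as product, are
examples. The skew braces of Guarnieri and Vendramin \cite{GV}, in
which the addition need not be commutative, also include all groups.
Much of the theory therefore consists in finding out which theorems on
groups and rings remain true for braces.

One of the central results shared by finite groups and finite rings
concerns their identities. An algebraic structure is finitely based if
all its identities are consequences of finitely many of them. Oates
and Powell \cite{OP} proved that every finite group is finitely based.
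Kruse \cite{Kr} and L'vov \cite{Lv} proved this for finite associative
rings, and Bahturin and Olshanskii \cite{BO} for finite Lie rings. On
the other hand, there are finite non-associative rings \cite{Po},
finite loops \cite{VL} and finite groups with a distinguished element
\cite{Br} that are not finitely based. Isaev \cite{Is} even found a
finite non-associative algebra that is inherently non-finitely based,
which means that it lies in no finitely based locally finite variety.

Is every finite left brace finitely based? As far as we know, the
answer has been known only under strong nilpotency assumptions. Finite
two-sided braces correspond to finite nilpotent rings, so they are
finitely based. More generally, a theorem of Freese and Vaughan-Lee on
nilpotent algebras \cite[Chapter~14]{FM} applies to the finite left
braces that are centrally nilpotent in the sense of \cite{BJ}. These
braces are right nilpotent and their multiplicative groups are
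nilpotent.

In this paper we answer the question in the negative. In
Section~\ref{constr} we construct, for every prime $p$, an inherently
non-finitely based left brace $B_p$ of order $p^{3p+2}$. Its additive
group is elementary abelian and its multiplicative group is
metabelian. No finite left brace or skew brace containing $B_p$ is
finitely based, and this remains true if only finite models of the
identities are considered. The solution of the Yang-Baxter equation
associated to $B_p$ is irretractable, and it is also inherently
non-finitely based. In Section~\ref{positive} we show that no example
can come from a brace whose solution is a multipermutation solution.
Namely, every finite right nilpotent left brace is finitely based,
with no assumption on its multiplicative group.

The general plan of Section~\ref{constr}, to build a long chain of
right multiplications that no subalgebra with few generators can
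detect, goes back to the examples of Polin and Isaev. In their
algebras the right multiplications can be prescribed freely, whereas
in a brace they are tied to two representations of the multiplicative
group. We meet this constraint by combining an Artin-Schreier
extension of $\F_p$ with the polynomials of degree at most $p$.
Section~\ref{positive} follows the outline of the proof of the
Oates-Powell theorem by Kov\'acs and Newman \cite{KN}. Their
commutator calculus is replaced by a counting argument of the kind
introduced by Higman \cite{Hi}.

\section{Preliminary results}\label{prelim}

We first fix the notation. Let $C$ be a left brace. For $a,b\in C$ put
$$\lambda_a(b)=ab-a\quad\mbox{ and }\quad a*b=\lambda_a(b)-b.$$
Then $\lambda\colon (C,\cdot)\longrightarrow\aut(C,+)$ is a
homomorphism, and hence
\begin{equation}\label{star}
(ab)*c=a*\lambda_b(c)+b*c .
\end{equation}
For $I,J\subseteq C$ we write $I*J$ for the additive subgroup
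generated by the elements $a*b$ with $a\in I$, $b\in J$. An ideal is a
$\lambda$-invariant normal subgroup of $(C,\cdot)$. The ideals are the
kernels of the homomorphisms. We use the following standard facts, see
\cite{Ru,CJO,Ce}.
\begin{itemize}
\item[(1)] A $\lambda$-invariant additive subgroup $I$ is a subbrace.
It is an ideal if and only if $I*C\subseteq I$.
\item[(2)] If $I$ is an ideal and $S$ is a subbrace, then $I*C$ is an
ideal and $S+I=SI$ is a subbrace.
\item[(3)] The kernel $\soc(C)$ of $\lambda$ is an ideal on which sum
and product coincide. By (1), each of its $\lambda$-invariant
subgroups is an ideal.
\end{itemize}

The solution associated to $C$ is the map
$$r_C(a,b)=(\lambda_a(b),\lambda^{-1}_{\lambda_a(b)}(a)).$$
It is involutive and non-degenerate. It is irretractable if the maps
$\lambda_a$ are pairwise distinct, that is, if $\soc(C)=0$. We say
that $C$ is right nilpotent of class at most $k$ if it satisfies the
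identity
$$(\cdots((x_0*x_1)*x_2)\cdots)*x_k=0.$$
Equivalently, $\soc_k(C)=C$, where $\soc_0(C)=0$ and
$\soc_{j+1}(C)/\soc_j(C)$ is the socle of $C/\soc_j(C)$. A left brace
is right nilpotent if and only if its associated solution is a
multipermutation solution \cite{CGS}.
\bigskip

\noindent{\bf Convention.} Identities of left braces are written with
the operations $+$, $-$, $0$, $\cdot$ and ${}^{-1}$. Vector spaces are
over the field $\F_p$, where $p$ is a prime.
\bigskip

The variety $\var(B)$ consists of the left braces that satisfy all
identities of $B$. It is closed under subbraces, homomorphic images
and Cartesian products. For a variety $\V$, let $\V^{(n)}$ be the
class of left braces all of whose $n$-generated subbraces lie in $\V$.
This is the variety of left braces defined by the identities of $\V$
in at most $n$ variables. Suppose that $B$ is finite. By results of
Birkhoff, $\var(B)$ is locally finite, its finite members are
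homomorphic images of subbraces of finite powers of $B$, and
$\var(B)^{(n)}$ is finitely based for every $n$ (see
\cite[Chapters~II and~V]{BS}).

\begin{lemma}\label{principal}
Let $C$ be a finite right nilpotent left brace of class at most $k$,
and let $I$ be the ideal generated by an element $y$. Then the group
$(I,\cdot)$ is generated by the elements
$$(\cdots(\lambda_{c_0}(y)*c_1)\cdots)*c_j,\qquad
0\leq j<k,\quad c_0,\dots,c_j\in C.$$
\end{lemma}
\begin{proof}
Let $X_j$ be the set of these elements for a fixed $j\geq 0$. Put
$I_0=I$ and $I_{j+1}=I_j*C$. Then $X_j\subseteq I_j$. Moreover
$I_j\subseteq\soc_{k-j}(C)$ for $j\leq k$, so $I_k=0$. Since
$I_j/I_{j+1}\subseteq\soc(C/I_{j+1})$, sum and product coincide on
$I_j/I_{j+1}$. It is enough to show that $X_j$ generates this group.

For $j=0$, the subgroup generated by $X_0$ is $\lambda$-invariant. By
(3) it is an ideal of $C/I_1$, and it contains the image of $y$. So it
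equals $I_0/I_1$. Assume the assertion for $j$, and let $J$ be the
additive subgroup generated by $X_{j+1}$ and $I_{j+2}$. By
(\ref{star}), the set $\{a\in C\mid a*C\subseteq J\}$ is closed under
products. It contains $X_j$ and $I_{j+1}$, hence it contains $I_j$.
Thus $I_{j+1}=J$, as required.
\end{proof}

We now describe the extensions that will be used in the construction.
A general theory of extensions of this type is given in \cite{Ba}. Let
$Q$ be a finite dimensional vector space. By a $Q$-module we mean a
vector space $M$ with two group homomorphisms
$L,K\colon Q\longrightarrow\GL(M)$ and a linear map
$R\colon Q\longrightarrow\End(M)$ such that, for all $y,z\in Q$,
\begin{eqnarray}
L_y&=&(1+R_y)K_y,\label{m1}\\
L_yR_z&=&R_zK_y.\label{m2}
\end{eqnarray}
Note that $1+R_y$ is invertible by (\ref{m1}). Submodules, quotients,
direct sums and homomorphisms are defined with respect to all the
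operators $L_y,K_y,R_y$. The module is trivial if $L_y=K_y=1$ and
$R_y=0$ for all $y$. If $\chi\colon Q'\longrightarrow Q$ is linear,
then composition with $\chi$ turns $M$ into a $Q'$-module, denoted
$M_\chi$.

\begin{lemma}\label{brace}
Let $M$ be a $Q$-module. The vector space $M\oplus Q$, with the
product
\begin{equation}\label{product}
(v,y)(u,z)=(v+L_yu+R_z(1+R_y)^{-1}v,\;y+z),
\end{equation}
is a left brace $B(Q,M)$. Its multiplicative group is isomorphic to
$M\rtimes_K Q$, and
\begin{equation}\label{right}
(v,0)*(0,z)=(R_zv,0)\qquad(v\in M,\ z\in Q).
\end{equation}
\end{lemma}
\begin{proof}
For $m\in M$ and $y\in Q$ consider the affine maps
$$g_m(u,z)=(u+m+R_zm,\;z),\qquad h_y(u,z)=(L_yu,\;y+z).$$
Clearly $g_mg_{m'}=g_{m+m'}$ and $h_yh_{y'}=h_{y+y'}$. By (\ref{m1})
and (\ref{m2}),
$$L_y(1+R_{z-y})=L_y-R_yK_y+R_zK_y=(1+R_z)K_y,$$
and therefore $h_yg_mh_y^{-1}=g_{K_ym}$. So $M\rtimes_K Q$ acts on
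$M\oplus Q$ by affine maps. The action is regular, because
$g_mh_y(0,0)=((1+R_y)m,y)$.

For $a\in M\oplus Q$, let $f_a$ be the element of this group that
sends $0$ to $a$. Then $ab=f_a(b)$ is a group operation, and
$a(b+c)+a=ab+ac$ since $f_a$ is affine (cf.\ \cite{CR}). This
operation is (\ref{product}), and (\ref{right}) follows.
\end{proof}

Let $\V$ be a variety of left braces that contains the trivial brace
$\F_p$, in which $ab=a+b$. We call a $Q$-module $M$ a $\V$-module if
$B(Q,M)\in\V$.

\begin{lemma}\label{closure}
Submodules, quotients and direct sums of $\V$-modules are
$\V$-modules. In particular, a module that is a sum of
$\V$-submodules is a $\V$-module. If $M$ is a $\V$-module, then so is
$M_\chi$, for every linear map $\chi\colon Q'\longrightarrow Q$.
\end{lemma}
\begin{proof}
By (\ref{product}), a homomorphism of $Q$-modules induces a
homomorphism of the corresponding left braces. This gives the
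assertions on submodules and quotients. The map
$((v_i)_i,y)\mapsto((v_i,y))_i$ embeds $B(Q,\bigoplus_i M_i)$ in
$\prod_i B(Q,M_i)$. Finally, $(v,y)\mapsto((v,\chi(y)),y)$ embeds
$B(Q',M_\chi)$ in the product of $B(Q,M)$ and the trivial brace $Q'$.
\end{proof}

\section{The main construction}\label{constr}

We start from two modules over the one-dimensional space $\F_p$.

Let $E=\F_p(\theta)$, where $\theta^p=\theta+1$. This is the field
with $q=p^p$ elements. Its Frobenius automorphism $\varphi$ has order
$p$, and $\varphi^t(\theta)=\theta+t$ for $t\in\F_p$. The operators
$$L_tu=\varphi^t(u),\qquad K_tu=\theta\,\varphi^t(\theta^{-1}u),\qquad
R_tu=t\,\theta^{-1}u$$
make $E$ an $\F_p$-module. Indeed,
$$(1+R_t)K_tu=(\theta+t)\varphi^t(\theta^{-1}u)=L_tu,\qquad
L_tR_su=s\,\varphi^t(\theta^{-1}u)=R_sK_tu.$$
The element $1\in E$ is fixed by every $L_t$. The linear form
$$\rho(u)=\Tr_{E/\F_p}(\theta^{-1}u)$$
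satisfies $\rho K_t=\rho$. The minimal polynomial of $\theta^{-1}$ is
$\xi^p+\xi^{p-1}-1$, and so $\rho(1)=-1$.

Next, let $A$ be the space of polynomials in $\F_p[\xi]$ of degree at
most $p$. For $f\in A$ and $t\in\F_p$ put
$$\partial f=\frac{f-f(0)}{\xi},\qquad \ell_tf=f(\xi+t),\qquad
\kappa_tf=f(0)+\xi\,\ell_t\partial f.$$
The map $\kappa_t$ preserves constant terms and
$\partial\kappa_t=\ell_t\partial$. Hence
$\kappa_s\kappa_t=\kappa_{s+t}$. Also
$$(1+t\partial)\kappa_tf=f(0)+(\xi+t)\,\ell_t\partial f=\ell_tf.$$
So $A$ is an $\F_p$-module with $L_t=\ell_t$, $K_t=\kappa_t$ and
$R_t=t\partial$.

Let $A'\subseteq A$ be the space of polynomials of degree less than
$p$, and let $P=\{f\in A'\mid f(0)=0\}$. The set
$$\mathcal N=\{\alpha\in\End(A)\mid \alpha(1)=0,\
\alpha(A)\subseteq A'\}$$
is a subalgebra of $\End(A)$ that does not contain the identity map.
It contains $\partial$, $\ell_t-1$ and $\kappa_t-1$. Furthermore,
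\begin{equation}\label{ends}
(\ell_t-1)(\xi^p-\xi)=0\quad\mbox{ and }\quad
(\kappa_t-1)(A)\subseteq P.
\end{equation}

We use $A$ to join other modules to each other. Let $J=\{0\}$ or
$J=\{0,1,2,\dots\}$. Suppose that we are given $Q$-modules $W_j$, for
$j\in J\cup(J+1)$, and, for every $j\in J$, a linear form $\tau_j$ on
$W_j$ and a vector $w_{j+1}\in W_{j+1}$, such that
\begin{equation}\label{data}
\tau_jK_y=\tau_j,\qquad L_yw_{j+1}=w_{j+1},\qquad
\tau_j(w_j)=0\ \mbox{ if } j>0,
\end{equation}
for all $y\in Q$. For $j\in J$, let $P_j=\{f_{(j)}\mid f\in P\}$ be a
copy of $P$, regarded as a trivial $Q$-module. Consider the $Q$-module
$$M=W_*\oplus P_*,\quad\mbox{ where }\quad W_*=\bigoplus_j W_j,\quad
P_*=\bigoplus_j P_j.$$
For $j\in J$ define linear maps $\iota_j\colon A'\longrightarrow M$
and $\pi_j\colon M\longrightarrow A$ by
$$\iota_j(f)=(f-f(0))_{(j)}+f(0)w_{j+1}$$
and
$$\pi_j(v)=\left\{\begin{array}{ll}
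\tau_j(v)(\xi^p-\xi)&\mbox{ if } v\in W_j,\\
f&\mbox{ if } v=f_{(j)}\in P_j,\\
0&\mbox{ if $v\in W_i$ or $v\in P_i$, with } i\neq j.
\end{array}\right.$$
For $\alpha\in\mathcal N$ put
$\widetilde\alpha=\sum_{j\in J}\iota_j\alpha\pi_j$. On each vector of
$M$ only finitely many summands are non-zero. Finally, for $t\in\F_p$,
put
$$L'_t=1+\widetilde{(\ell_t-1)},\qquad
K'_t=1+\widetilde{(\kappa_t-1)},\qquad R'_t=t\widetilde\partial.$$

\begin{lemma}\label{chain}
The operators
$$L_{(y,t)}=L_yL'_t,\qquad K_{(y,t)}=K_yK'_t,\qquad
R_{(y,t)}=R_y+R'_t$$
make $M$ a $(Q\oplus\F_p)$-module.
\end{lemma}
\begin{proof}
We have $\pi_j\iota_j(f)=f-f(0)$. By the last condition in
(\ref{data}), $\pi_i\iota_j=0$ for $i\neq j$. Since the elements of
$\mathcal N$ annihilate the constants, it follows that
$\widetilde\alpha\widetilde\beta=\widetilde{\alpha\beta}$. So
$a+\alpha\mapsto a+\widetilde\alpha$ is a homomorphism of unital
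algebras $\F_p\oplus\mathcal N\longrightarrow\End(M)$. Therefore
$L',K',R'$ make $M$ an $\F_p$-module.

The first two conditions in (\ref{data}) give $\pi_jK_y=\pi_j$ and
$L_y\iota_j=\iota_j$. Hence
\begin{equation}\label{absorb}
L_y\widetilde\alpha=\widetilde\alpha=\widetilde\alpha K_y\qquad
(y\in Q,\ \alpha\in\mathcal N).
\end{equation}
By (\ref{ends}), $L'_t-1$ annihilates $W_*$, and $K'_t-1$ maps $M$
into $P_*$. The operators $L_y-1$, $K_y-1$ and $R_y$ annihilate $P_*$
and map $M$ into $W_*$. Together with (\ref{absorb}), this yields
\begin{eqnarray*}
&(L_y-1)(L'_t-1)=0=(L'_t-1)(L_y-1),&\\
&(K_y-1)(K'_t-1)=0=(K'_t-1)(K_y-1),&\\
&L'_tR_y=R_y=R_yK'_t,\qquad L_yR'_t=R'_t=R'_tK_y.&
\end{eqnarray*}
The first two lines show that $L$ and $K$ are homomorphisms on
$Q\oplus\F_p$. By the third line, for every $\zeta\in Q\oplus\F_p$ we
have $L_yR_\zeta=R_\zeta K_y$ and $L'_tR_\zeta=R_\zeta K'_t$. So
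(\ref{m2}) holds. Finally,
$$L_yL'_t=L_y(1+R'_t)K'_t=(L_y+R'_tK_y)K'_t=(1+R_y+R'_t)K_yK'_t,$$
which is (\ref{m1}).
\end{proof}

If $J=\{0\}$, we denote the module $W_0\oplus P\oplus W_1$ of
Lemma~\ref{chain} by $[W_0,\tau_0;W_1,w_1]$. Let $\epsilon_1$ and
$\epsilon_2$ be the two coordinate forms on $\F_p^2$, and define
$$B_p=B(\F_p^3,\,[E_{\epsilon_1},\rho;E_{\epsilon_2},1]),\qquad
\V_p=\var(B_p).$$
The module has dimension $p+(p-1)+p$, so $|B_p|=p^{3p+2}$. The
subbrace $0\oplus\F_p^3$ is trivial. Thus Lemma~\ref{closure} applies
to $\V_p$.

\begin{lemma}\label{link}
Let $\chi_1,\dots,\chi_h$ be linear forms on $Q$, not necessarily
distinct. Put $W=E_{\chi_1}\oplus\dots\oplus E_{\chi_h}$,
$w=(1,\dots,1)$ and $\tau(v_1,\dots,v_h)=\sum_i\rho(v_i)$. Then
$[W,\tau;W,w]$ is a $\V_p$-module.
\end{lemma}
\begin{proof}
The module $[E_{\chi_i},\rho;E_{\chi_j},1]$ is obtained from
$[E_{\epsilon_1},\rho;E_{\epsilon_2},1]$ by composition with the map
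$(y,t)\mapsto(\chi_i(y),\chi_j(y),t)$. So it is a $\V_p$-module. The
projection $W\longrightarrow E_{\chi_j}$ sends $w$ to $1$, and
therefore it induces a homomorphism
$$[E_{\chi_i},\rho;W,w]\longrightarrow[E_{\chi_i},\rho;E_{\chi_j},1].$$
For fixed $i$, the kernels of these $h$ homomorphisms intersect in
zero. Hence $[E_{\chi_i},\rho;W,w]$ is a $\V_p$-module. Since
$[W,\tau;W,w]$ is the sum of its submodules $[E_{\chi_i},\rho;W,w]$,
the result follows from Lemma~\ref{closure}.
\end{proof}

\begin{theorem}\label{main}
Let $p$ be a prime. For every positive integer $n$ there exists a left
brace $C_n$ with the following properties.
\begin{itemize}
\item[(i)] Every $n$-generated subbrace of $C_n$ belongs to
$\var(B_p)$.
\item[(ii)] $C_n$ is infinite and it is generated by $n+3$ elements.
\item[(iii)] $C_n$ has arbitrarily large finite homomorphic images of
$p$-power order.
\end{itemize}
Consequently, $B_p$ is inherently non-finitely based.
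\end{theorem}
\begin{proof}
Let $Q$ be a vector space with basis $e_0,\dots,e_n$, and let $Q^*$ be
its dual space. Put
$$W=\bigoplus_{\chi\in Q^*}E_\chi,\qquad w=(1)_{\chi},\qquad
\tau((v_\chi)_\chi)=\sum_{\chi\in Q^*}\rho(v_\chi).$$
Then $\tau(w)=p^{n+1}\rho(1)=0$. For every $j\geq 0$, let
$(W_j,w_j,\tau_j)$ be a copy of $(W,w,\tau)$. The conditions
(\ref{data}) hold, so Lemma~\ref{chain} provides a
$(Q\oplus\F_p)$-module
$$M=W_0\oplus P_0\oplus W_1\oplus P_1\oplus\cdots.$$
Write $e=(0,1)\in Q\oplus\F_p$. Let $C_n$ be the subbrace of
$B(Q\oplus\F_p,M)$ generated by
$$(w_0,0),\quad (0,e_0),\ \dots,\ (0,e_n),\quad (0,e).$$

$(i)$ Any $n$ elements of $C_n$ lie in a subbrace
$B(Q'\oplus\F_p,M)$, where $Q'$ is a proper subspace of $Q$. So it is
enough to prove that $M$, regarded as a $(Q'\oplus\F_p)$-module, is a
$\V_p$-module. Let
$$W'=\{(v_\chi)_\chi\in W\mid v_\chi=v_\psi\mbox{ whenever }
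\chi|_{Q'}=\psi|_{Q'}\}.$$
This is a $Q'$-submodule of $W$, and it contains $w$. The number of
extensions to $Q$ of a linear form on $Q'$ is divisible by $p$. Hence
$\tau(W')=0$.

Let $W'_j$ be the copy of $W'$ in $W_j$, and put
$$N_j=W_j\oplus P_j\oplus W'_{j+1}.$$
Because $\tau(W')=0$, all the maps $\pi_i$ with $i\neq j$ vanish on
$N_j$. Because $w\in W'$, the image of $\iota_j$ lies in $N_j$. Thus
$N_j$ is a $(Q'\oplus\F_p)$-submodule of $M$, isomorphic to the
submodule $[W,\tau;W',w]$ of $[W,\tau;W,w]$. By Lemma~\ref{link},
applied to $Q'$ and the forms $\chi|_{Q'}$, each $N_j$ is a
$\V_p$-module. Therefore so is $M=\sum_jN_j$.

$(ii)$ Let $M'=\{v\in M\mid (v,0)\in C_n\}$. This subspace contains
$w_0$, and by (\ref{right}) it is invariant under $R_e$ and all
$R_{e_i}$. On $E_\chi$, the operator $1-R_{e_i}^{\,q-1}$ is the
identity if $\chi(e_i)=0$, and it is zero otherwise. Hence the vector
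$$v_j=\prod_{i=0}^{n}(1-R_{e_i}^{\,q-1})\,w_j\in W_j$$
has component $1$ at $\chi=0$, and its other components are zero. So
$\tau_j(v_j)=\rho(1)=-1$. Since $\partial^{\,p}(\xi^p-\xi)=1$, we get
$$R_e^{\,p}v_j=\widetilde{\partial^{\,p}}\,v_j
=\tau_j(v_j)\,\iota_j(1)=-w_{j+1}.$$
By induction, $M'$ contains every $w_j$. Thus $C_n$ is infinite.

$(iii)$ For $N\geq 1$, the subspace
$M_N=\bigoplus_{j\geq N}(W_j\oplus P_j)$ is a submodule of finite
codimension. The vectors $w_0,\dots,w_{N-1}$ are linearly independent
modulo $M_N$. So the image of $C_n$ in the finite left brace
$B(Q\oplus\F_p,M/M_N)$ has at least $p^N$ elements.

Finally, a finite set $\Sigma$ of identities of $B_p$ involves at most
$n$ variables, for some $n$. By $(i)$, $C_n$ satisfies $\Sigma$. By
$(ii)$, the variety defined by $\Sigma$ is not locally finite.
\end{proof}

\begin{corollary}\label{finite}
Let $B$ be a finite left brace, or a finite skew brace, with a
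subbrace or a homomorphic image isomorphic to $B_p$. For every finite
set $\Sigma$ of identities of $B$ there exists a left brace of
$p$-power order that satisfies $\Sigma$ but does not satisfy all
identities of $B$. In particular, $B$ is not finitely based.
\end{corollary}
\begin{proof}
If $\Sigma$ involves at most $n$ variables, then all homomorphic
images of $C_n$ satisfy $\Sigma$. They are generated by $n+3$
elements, and the $(n+3)$-generated members of $\var(B)$ have bounded
order. Now apply Theorem~\ref{main}$(iii)$.
\end{proof}

A solution $r(x,y)=(\sigma_x(y),\gamma_y(x))$ of the Yang-Baxter
equation is itself an algebraic structure, with the two binary
operations $\sigma_x(y)$ and $\gamma_y(x)$. So it makes sense to speak
of its identities.

\begin{corollary}\label{solution}
The involutive non-degenerate solution $(B_p,r_{B_p})$ is
irretractable and inherently non-finitely based.
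\end{corollary}
\begin{proof}
Let $(v,y)\in\soc(B_p)$, with $y=(y_1,y_2,t)$. By (\ref{product}),
$L_y=1$. The action on the two copies of $E$ gives $y_1=y_2=0$. Since
$L'_t\xi_{(0)}=\xi_{(0)}+tw_1$, also $t=0$. Now (\ref{product}) shows
that $R_zv=0$ for all $z$. Taking $z=(1,1,0)$ we get $v\in P_0$, and
taking $z=(0,0,1)$ we get $v=0$. So $\soc(B_p)=0$, and the solution is
irretractable.

Every identity of $(B_p,r_{B_p})$ is an identity of the left brace
$B_p$. Hence $(C_n,r_{C_n})$ satisfies those in at most $n$ variables.
Let $Y$ be the smallest subset of $C_n$ that contains the $n+3$
generators and is closed under the two operations of $r_{C_n}$. It
remains to show that $Y$ is infinite. We argue as in
\c[Lemma~2.3]{BCJO}. Suppose that $Y$ is finite, and let $H$ be the
multiplicative subgroup generated by $Y$. Then $\lambda_h(Y)=Y$ for
all $h\in H$. Both groups of $C_n$ have finite exponent, and
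$$hy=h+\lambda_h(y),\qquad h+y=h\lambda_h^{-1}(y)\qquad
(h\in H,\ y\in Y).$$
By induction on the length of products and of sums, $H$ equals the
additive subgroup generated by $Y$. So $H$ is a finite subbrace that
contains the generators of $C_n$, a contradiction.
\end{proof}

\section{The identities of a finite right nilpotent left brace}
\label{positive}

Throughout this section $B$ is a non-zero finite right nilpotent left
brace of class at most $k$. We put $b=|B|$ and $\V=\var(B)$.

For a left brace $C$, let $G(C)=(C,+)\rtimes_\lambda(C,\cdot)$. This
construction respects subbraces, homomorphic images and Cartesian
products. So $G(C)$ lies in the variety of groups generated by $G(B)$
whenever $C\in\V$. We need two facts about the variety generated by a
finite group $G$, see \cite{OP} and \cite[Chapter~5]{Ne}. First, it is
finitely based. Second, if the Sylow subgroups of $G$ have nilpotency
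class at most $c$, then each of its finite members has Sylow subgroups
of class at most $c$ and chief factors of order at most $|G|$.

Choose such a number $c\geq 1$ for $G=G(B)$. Choose also $n_0$ such
that the identities of $G(B)$ have a basis in $n_0$ variables. Fix an
integer
$$n\geq\max\left\{k+1,\ 2n_0,\ b^2+(b^2)!+b+1+k\binom{b+1}{2}\right\},$$
and put $\W=\V^{(n)}$. Then $\W$ is a finitely based variety
containing $\V$. Every $C\in\W$ is right nilpotent of class at most
$k$, and $bC=0$. Any $n_0$ elements of $G(C)$ lie in $G(S)$, for a
$2n_0$-generated subbrace $S$. Hence $G(C)$ belongs to the variety
generated by $G(B)$.

\begin{lemma}\label{locfin}
The variety $\W$ is locally finite.
\end{lemma}
\begin{proof}
Let $C\in\W$ be generated by a finite set $Y$. By induction on the
right nilpotency class, we may assume that $C/\soc(C)$ is finite. Then
$\{\lambda_a(y)\mid a\in C,\ y\in Y\}$ is a finite set. The additive
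subgroup that it generates is finite and $\lambda$-invariant. So it is
a subbrace containing $Y$, and it equals $C$.
\end{proof}

\begin{lemma}\label{minimal}
Let $M$ be a minimal ideal of a finite left brace $C\in\W$. Then
\begin{itemize}
\item[(i)] $M\subseteq\soc(C)$, and $|M|$ is a prime power not
exceeding $b^2$;
\item[(ii)] $C$ has an ideal $Z$ of index at most $b$ such that
$Z*M=0$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Let $j$ be least such that $M\subseteq\soc_j(C)$. The ideal
$M*C$ lies in $M\cap\soc_{j-1}(C)=0$. So $M\subseteq\soc(C)$. By (3),
$M$ is irreducible under the action $\lambda$ of $(C,\cdot)$. Thus $M$
is an abelian minimal normal subgroup of $G(C)$, and
$|M|\leq|G(B)|=b^2$.

$(ii)$ Let $H=\{a\in C\mid a*M=0\}$. This is a normal subgroup of
$(C,\cdot)$ of index at most $(b^2)!$. By (2), there is a largest
ideal $Z$ of $C$ contained in $H$. Suppose that $a_0,\dots,a_b$ are
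distinct modulo $Z$. For $i<j$, the ideal generated by $a_i-a_j$ is
not contained in $H$. By Lemma~\ref{principal}, there is an element
$$u_{ij}=(\cdots(\lambda_{c_0}(a_i-a_j)*c_1)\cdots)*c_l\notin H,
\qquad l<k.$$
Let $S$ be the subbrace generated by $M$, a transversal of $H$ in $C$,
the elements $a_i$, and the elements $c_0,\dots,c_l$ used in each
$u_{ij}$. By the choice of $n$, we have $S\in\V$. Moreover, $M$ is
irreducible under $(S,\cdot)$.

There exist a subbrace $T$ of a finite power $B^N$ and a surjective
homomorphism $\eta\colon T\longrightarrow S$. Let $T_1,\dots,T_N$ be
the kernels of the projections $T\longrightarrow B$. For the action of
$(T,\cdot)$, the group $M$ is a composition factor of $(T,+)$, and
$(T,+)$ embeds in $\bigoplus_m T/T_m$. By the Jordan-H\"older theorem,
$M$ is isomorphic to a composition factor of some $T/T_m$. Since $T_m$
acts trivially on $T/T_m$, we get $\eta(T_m)\subseteq H$. But
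$\eta(T_m)$ is an ideal of $S$ of index at most $b$. So it contains
some $a_i-a_j$ with $i<j$, and then it contains $u_{ij}$. This is a
contradiction.
\end{proof}

Let $C\in\W$ be finite, and let $F$ be an ideal of $C$ of prime power
order. The maps $F^m\longrightarrow C$ form a left brace under
pointwise operations. Let $D_m=D_m(C,F)$ be the subbrace generated by
the constant maps and the projections $x_1,\dots,x_m$. Put
$$s=1+c+\dots+c^{k-1}.$$
Note that $s$ does not depend on $C$ or $F$.

\begin{lemma}\label{degree}
Let $d\in D_m$ and $f\in F^m$ be such that $d(f)\neq 0$. Then
$d(f')\neq0$ for some $f'$ that is obtained from $f$ by replacing all
but at most $s$ coordinates by zero.
\end{lemma}
\begin{proof}
Put $s_0=0$ and $s_j=cs_{j-1}+1$, so that $s_k=s$. We first prove, by
induction on $j$, that if $C$ is right nilpotent of class at most $j$,
then
\begin{equation}\label{growth}
\log_2|D_m|=O(m^{s_j})\qquad(m\to\infty).
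\end{equation}
The implied constant may depend on $C$. For $j=0$ we have $C=0$, and
there is nothing to prove.

Let $j>0$, and let $\Lambda=\{\lambda_d\mid d\in D_m\}$, a group of
automorphisms of $(D_m,+)$. The map $\lambda_d$ depends only on the
image of $d$ in $D_m(\overline C,\overline F)$, where the bars denote
images modulo $\soc(C)$. So the induction hypothesis gives
$\log_2|\Lambda|=O(m^{s_{j-1}})$. Let $\Gamma$ be the subgroup formed
by the $\lambda_d$ such that $d$ takes its values in $F$. It has
generators $g_1,\dots,g_e$ with $e\leq\log_2|\Lambda|$. Every element
of $D_m$ is constant modulo $F$. Hence
$\Lambda=\Gamma\{\lambda_a\mid a\in C\}$.

By (1), the group $(D_m,+)$ is generated by the $\Lambda$-orbits of
the constants and of the projections. Therefore, as a module over the
group ring $\Z\Gamma$, it is generated by the constants and the maps
$\lambda_a(x_i)$, $a\in C$. These are at most $|C|(m+1)$ elements.

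The subgroup $G(F)$ of $G(C)$ has prime power order, so its class is
at most $c$. Thus every product of $c$ operators $\lambda_a-1$, with
$a\in F$, annihilates $F$. Since $F*C\subseteq F$, every product of
$c+1$ such operators annihilates $C$. Applying this pointwise, we see
that the image of $\Z\Gamma$ in $\End(D_m,+)$ is spanned by the
monomials of length at most $c$ in $g_1-1,\dots,g_e-1$. So $(D_m,+)$
is generated by at most $(e+1)^c|C|(m+1)$ elements, each of order at
most $b$. This proves (\ref{growth}).

Now choose $f'$, obtained from $f$ by replacing some coordinates by
zero, such that $d(f')\neq 0$ and the number $u$ of non-zero
coordinates of $f'$ is least. We may assume that $u\geq1$ and that
$f'=(f_1,\dots,f_u,0,\dots,0)$. For $N\geq1$, denote the projections
in $D_{uN}$ by $x_{i,j}$, where $1\leq i\leq u$ and $1\leq j\leq N$.
Consider the $N^u$ elements
$$d_{j_1,\dots,j_u}=d(x_{1,j_1},\dots,x_{u,j_u},0,\dots,0)\in D_{uN}.$$
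Evaluate them at the point where $x_{i,j_i}=f_i$ for all $i$ and the
remaining coordinates are zero. By the minimality of $u$, only
$d_{j_1,\dots,j_u}$ is non-zero there. So the sums of distinct subsets
of these elements are distinct, and $\log_2|D_{uN}|\geq N^u$ for all
$N$. By (\ref{growth}), $u\leq s$.
\end{proof}

As for groups, a finite left brace is called critical if it does not
belong to the variety generated by its proper subbraces and its proper
homomorphic images.

\begin{proposition}\label{critical}
Every critical left brace in $\W$ is generated by at most $b^{3s}$
elements.
\end{proposition}
\begin{proof}
Let $C\in\W$ be critical. Then $C$ does not embed in a product of two
proper homomorphic images, so it has a unique minimal ideal. By
Lemma~\ref{minimal}, the order of this ideal is a power of a prime
$p$. Let $F$ be the largest ideal of $C$ of $p$-power order. Let
$\Phi$ be the largest ideal that is contained in $F$ and in every
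maximal subbrace of $C$. Then
\begin{equation}\label{frattini}
S+\Phi=C\ \mbox{ implies }\ S=C,\quad\mbox{ for every subbrace } S.
\end{equation}
So it is enough to prove that $\overline C=C/\Phi$ has order at most
$b^{3s}$.

First we show that every minimal ideal $N/\Phi$ of $\overline C$ has
$p$-power order, and hence lies in $F/\Phi$. Suppose that its order is
a power of a prime $l\neq p$. Let $N_l$ be the Sylow $l$-subgroup of
$(N,+)$. It is $\lambda$-invariant, so it is a subbrace. Since
$N/\Phi\subseteq\soc(\overline C)$, we have $N_l*C\subseteq\Phi$.
Consider the additive subgroup
$$Y=\{y\in C\mid\lambda_x(y)=y\mbox{ for all }x\in N_l\}.$$
If the additive order of $a\in C$ is prime to $p$, then so is the
order of $x*a\in\Phi$, for $x\in N_l$. So $a\in Y$. If the additive
order of $a$ is a power of $p$, then
$|N_l|^{-1}\sum_{x\in N_l}\lambda_x(a)$ lies in $Y$ and is congruent
to $a$ modulo $\Phi$. Hence $Y+\Phi=C$.

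For $x\in N_l$ and $y\in Y$ we have $xy=x+y=y\lambda_y^{-1}(x)$. Thus
$y$ normalizes the multiplicative group $N_l$, and therefore
$\lambda_y(Y)=Y$. It follows that $Y$ is a subbrace. By
(\ref{frattini}), $Y=C$, that is, $N_l\subseteq\soc(C)$. By (3), $N_l$
is a non-zero ideal of $C$ of order prime to $p$. This contradicts the
choice of $p$.

Write the sum of all minimal ideals of $\overline C$ as a direct sum
$$I=M_1\oplus\dots\oplus M_t$$
of minimal ideals. Then $I\subseteq\soc(\overline C)\cap(F/\Phi)$. Let
$U$ be a subbrace of $\overline C$ that is minimal with respect to
$U+I=\overline C$. We claim that $U\cap I=0$. Since $\overline C=UI$
and $\lambda_a=\id$ for $a\in I$, the subgroup $U\cap I$ is
$\lambda$-invariant. So it is an ideal. If it is non-zero, then it
contains a minimal ideal $M$. By the definition of $\Phi$, some
maximal subbrace $T$ of $\overline C$ does not contain $M$. Then
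$\overline C=T+M$ and $U=(U\cap T)+M$. Hence
$(U\cap T)+I=\overline C$, which contradicts the minimality of $U$.
This proves the claim.

Next we show that $t\leq s$. Since $C$ is critical, there is an
identity $\omega(x_1,\dots,x_e)=0$ that holds in all proper subbraces
of $C$, while $\omega(c_1,\dots,c_e)\neq0$ for some $c_i\in C$. Write
$$c_i=a_i+f_{i1}+\dots+f_{it},$$
where the image of $a_i$ in $\overline C$ lies in $U$, and the image
of $f_{ij}$ lies in $M_j$. Then $f_{ij}\in F$. The map
$$(x_{ij})\mapsto\omega\Big(a_1+\sum_jx_{1j},\ \dots,\
a_e+\sum_jx_{ej}\Big)$$
belongs to $D_{et}(C,F)$. By Lemma~\ref{degree}, its value remains
non-zero after all but at most $s$ suitably chosen $f_{ij}$ are
replaced by zero. So the identity fails in the inverse image of a
subbrace $U+\sum_{j\in J}M_j$, with $|J|\leq s$. This inverse image
must be $C$. Since $U\cap I=0$, we get $t\leq s$.

Let $Z$ be the largest ideal of $\overline C$ such that $Z*I=0$. It
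contains $I$, and by Lemma~\ref{minimal}$(ii)$ its index is at most
$b^t$. The subgroup $Z\cap U$ is $\lambda$-invariant in
$\overline C=UI$, and
$$(Z\cap U)*\overline C=(Z\cap U)*U+(Z\cap U)*I\subseteq Z\cap U.$$
So $Z\cap U$ is an ideal of $\overline C$. It meets $I$ trivially,
hence it contains no minimal ideal, and it is zero. Therefore
$Z=(Z\cap U)+I=I$. We conclude that
$|\overline C|\leq b^t|I|\leq b^{3t}\leq b^{3s}$.
\end{proof}

\begin{theorem}\label{oates}
The variety generated by a finite right nilpotent left brace has only
finitely many subvarieties, and all of them are finitely based. In
particular, every finite left brace whose associated solution is a
multipermutation solution is finitely based.
\end{theorem}
\begin{proof}
The assertion is clear for the zero brace, so let $B$ and $\W$ be as
above. By Lemma~\ref{locfin} and Proposition~\ref{critical}, $\W$
contains only finitely many critical left braces, up to isomorphism.
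Every subvariety of $\W$ is generated by its finite members. By
induction on the order, it is generated by its critical members. So
$\W$ has only finitely many subvarieties.

Let $\mathcal U$ be one of them. For each subvariety of $\W$ that is
not contained in $\mathcal U$, choose an identity of $\mathcal U$ that
fails in it. These identities, together with a finite basis of $\W$,
define $\mathcal U$. Since $\var(B)\subseteq\W$, the result follows.
\end{proof}

\begin{remark}{\rm
Of the two hypotheses under which the theorem of Freese and
Vaughan-Lee applies, nilpotency of the multiplicative group can thus
be dropped, by Theorem~\ref{oates}, and right nilpotency cannot, by
Theorem~\ref{main}. We do not claim that right nilpotency is necessary
for a given finite left brace to be finitely based. It would be
interesting to characterize the finitely based ones.}
\end{remark}

\end{document}
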